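\documentclass[11pt]{article}
\usepackage[hmargin=3cm,vmargin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\S\thesection.}{1ex}{}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Om}{\Omega}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ir}{\mathrm i}
\newcommand{\dr}{\mathrm d}
\newcommand{\er}{\mathrm e}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{A short proof of the Berezin--Li--Yau inequality\\for Aharonov--Bohm operators}
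\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levitin, Polterovich and Speciel recently proved a lower bound for the Dirichlet eigenvalues of planar Aharonov--Bohm operators, which implies the sharp Berezin--Li--Yau inequality conjectured by Frank and Hansson. We give a short proof of their theorem in full generality. The area of the domain enters through the Hilbert--Schmidt norm of the resolvent. Neither the Berger--Shaw theorem nor Weyl's law is needed, and the domain is never approximated by smooth ones.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Throughout, $\Om$ is a nonempty bounded open subset of $\R^2$. By the work of Berezin \cite{Berezin} and of Li and Yau \cite{LiYau}, the eigenvalues of the Dirichlet Laplacian on $\Om$ satisfy
\begin{equation}\label{eq:BLY}
\lambda_1+\dots+\lambda_k\geq\frac{2\pi}{|\Om|}k^2,\qquad k\geq1.
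\end{equation}
This note concerns the same inequality in the presence of a magnetic potential.

Fix a finite set $\cP\subset\Om$ of \emph{poles} and a smooth real vector potential $\cA=(\cA_1,\cA_2)$ on $U=\Om\setminus\cP$. The \emph{magnetic Laplacian} $H_\cA$ is the self-adjoint operator in $L^2(\Om)$ obtained by closing the form
\[
\fh[u]=\int_\Om|(-\ir\nabla-\cA)u|^2\,\dr x,\qquad u\in C_c^\infty(U).
\]
Its spectrum consists of eigenvalues $0<\lambda_1\leq\lambda_2\leq\dots\to\infty$, and we write
\[
m_k=\frac{\lambda_1+\dots+\lambda_k}{k}.
\]
The potential is \emph{curl-free} if $\curl\cA=\partial_1\cA_2-\partial_2\cA_1$ vanishes on $U$. The model case is the \emph{Aharonov--Bohm potential} $\alpha(x-p)^\perp/|x-p|^2$, with pole $p\in\Om$ and flux $\alpha\in\R$.

Inequality \eqref{eq:BLY} is equivalent to the case $\gamma=1$ of the \emph{semiclassical bound}
\begin{equation}\label{eq:riesz}
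\sum_j(\Lambda-\lambda_j)_+^\gamma\leq\frac{|\Om|}{4\pi(\gamma+1)}\Lambda^{\gamma+1},\qquad\Lambda\geq0.
\end{equation}
This bound holds for arbitrary magnetic fields when $\gamma\geq3/2$ \cite{LW}, and for constant fields when $\gamma\geq1$ \cite{ELV}. For the Aharonov--Bohm potential, Frank and Hansson \cite{FH} proved the case $\gamma=1$ up to a factor slightly larger than one, and conjectured that the factor can be removed. Levitin, Polterovich and Speciel settled the conjecture by means of the following theorem, whose non-magnetic case is due to Speciel \cite{Sp}. Our purpose is to simplify its proof.

\begin{theorem}[{\cite[Theorem~1]{LPS}}]\label{thm:main}
Suppose that $\cA$ is curl-free. Then, for every $k\geq1$, we have $4m_k>\lambda_k$ and
\begin{equation}\label{eq:main}
\lambda_k\geq\frac{2m_k}{4m_k-\lambda_k}\,\frac{4\pi k}{|\Om|}.
\end{equation}
In particular, this applies to the Aharonov--Bohm potential with any pole and any flux.
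\end{theorem}

Nothing is assumed about $\partial\Om$, or about the behaviour of $\cA$ near $\partial\Om\cup\cP$. We recall from \cite{LPS} how the conjecture follows, together with two thirds of P\'olya's bound.

\begin{corollary}\label{cor:main}
If $\cA$ is curl-free, then \eqref{eq:BLY} holds, \eqref{eq:riesz} holds for all $\gamma\geq1$, and $\lambda_k\geq\frac23\cdot4\pi k/|\Om|$ for all $k\geq1$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Combining \eqref{eq:main} with $\lambda_k(4m_k-\lambda_k)\leq4m_k^2$ gives \eqref{eq:BLY}, and combining it with $m_k\leq\lambda_k$ gives the last assertion. By \eqref{eq:BLY}, we have $k(\Lambda-m_k)\leq k\Lambda-2\pi k^2/|\Om|\leq|\Om|\Lambda^2/(8\pi)$ for every $k$, which is \eqref{eq:riesz} for $\gamma=1$. Larger $\gamma$ are reached by integrating in $\Lambda$, as in \cite{AL}.
\end{proof}

Two proofs of Theorem~\ref{thm:main} are given in \cite{LPS}. Both estimate a partial trace of a self-commutator from below by the eigenvalues and from above by the area, first on smooth domains without poles and then in general by exhaustion. In the first proof, the upper bound comes from the Berger--Shaw theorem \cite{BS} and rational approximation in Bergman spaces. In the second, which is modelled on \cite{Sp} and is the closest to ours, it comes from a div--curl estimate for an auxiliary Dirichlet problem, an inequality for Riesz means, and Weyl's law for the magnetic operator.

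We estimate the same quantity, denoted below by $F_k$ and defined directly as a sum. Its monotonicity in $k$ and its lower bound are due to \cite{Sp,LPS}; we obtain them from one application of Bessel's inequality and one of Jensen's. The new step is the upper bound. When the numbers $F_k$ are summed against the successive differences of the eigenvalues of the resolvent, the result is a quadratic form in those eigenvalues, and the inequality $2ab\leq a^2+b^2$ gives
\[
F_k\leq(\lambda_k+s)\Tr(H_\cA+s)^{-2},\qquad s>0.
\]
The diamagnetic inequality bounds this trace by $|\Om|/(4\pi s)$ on any open set, so no spectral asymptotics and no regularisation are required. It is the only result on magnetic operators that we quote. It holds for all magnetic fields, whereas Theorem~\ref{thm:main} fails for constant ones \cite{FLW}.

The sum rules that we use are classical, see \cite{HS97,LP}, and are proved below. Pairing them with a function of the eigenvalues and symmetrising is a device of Harrell and Stubbe \cite{HS97,HS10}. Bessel's inequality for normalised gradients of eigenfunctions appears, with plane waves as test functions, in the work of Wang and Xie \cite{WX}.

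Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. In Section~\ref{sec:field} we note that the argument also covers non-vanishing magnetic fields, once a compensating electric potential is added.

\section{The resolvent proof}\label{sec:proof}

Let $(u_i)$ be an orthonormal basis of $L^2(\Om)$ with $H_\cA u_i=\lambda_iu_i$. Inner products are linear in the first argument. The diamagnetic inequality (see \cite{HuS} for arbitrary open sets $U$ and potentials $\cA\in L^2_{\mathrm{loc}}(U)$) states that
\begin{equation}\label{eq:dia}
|\er^{-tH_\cA}f|\leq\er^{t\Delta}|f|\quad\text{a.e. in }U,\qquad t>0,\quad f\in L^2(U),
\end{equation}
where $\Delta$ is the Laplacian on $\R^2$ and $f$ is extended by zero. We need only the following standard consequence.

\begin{lemma}\label{lem:trace}
For every $s>0$, we have $\sum_i(\lambda_i+s)^{-2}\leq|\Om|/(4\pi s)$.
\end{lemma}

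\begin{proof}
Integrating \eqref{eq:dia} against $\er^{-st}$ and using the Cauchy--Schwarz inequality, we get
\[
|(H_\cA+s)^{-1}f|^2\leq\bigl((-\Delta+s)^{-1}|f|\bigr)^2
\leq\frac{\|f\|^2}{4\pi^2}\int_{\R^2}\frac{\dr\xi}{(|\xi|^2+s)^2}=\frac{\|f\|^2}{4\pi s}.
\]
Eigenfunctions are continuous in $U$, so for their finite linear combinations this holds at every $x\in U$. The choice $f=\sum_{i\leq n}(\lambda_i+s)^{-1}\overline{u_i(x)}\,u_i$ gives $\sum_{i\leq n}(\lambda_i+s)^{-2}|u_i(x)|^2\leq1/(4\pi s)$. Now integrate over $x$ and let $n\to\infty$.
\end{proof}

Let $\cE$ be the form domain of $H_\cA$, and let $P_r=-\ir\partial_r-\cA_r$ for $r=1,2$. We have
\begin{equation}\label{eq:basic}
\langle P_ru,v\rangle=\langle u,P_rv\rangle,\qquad
\langle P_1u,P_2v\rangle=\langle P_2u,P_1v\rangle,\qquad
P_q(x_ru)=x_rP_qu-\ir\delta_{qr}u
\end{equation}
for $u,v\in C_c^\infty(U)$, the middle identity because $[P_1,P_2]=\ir\curl\cA=0$. Since $\Om$ is bounded, multiplication by $x_r$ is bounded on $\cE$, and \eqref{eq:basic} extends to $u,v\in\cE$ by density. Set
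\[
w_{ij}=\sum_{r=1}^2|\langle P_ru_i,u_j\rangle|^2,\qquad
c_{ij}=\frac{\lambda_j-\lambda_i}{4}\sum_{r=1}^2|\langle x_ru_i,u_j\rangle|^2.
\]
Thus $w_{ij}=w_{ji}$, $c_{ij}=-c_{ji}$, and $c_{ij}\geq0$ for $i<j$.

\begin{lemma}\label{lem:sums}
We have $w_{ij}=(\lambda_j-\lambda_i)c_{ij}$ and, for every $i$,
\begin{equation}\label{eq:sums}
\sum_jc_{ij}=\frac12,\qquad\sum_jw_{ij}=\lambda_i,\qquad\sum_j\frac{w_{ij}}{\lambda_j}\leq1.
\end{equation}
\end{lemma}

\begin{proof}
The first and last identities in \eqref{eq:basic} give
\[
\fh[x_ru,v]-\fh[u,x_rv]=-2\ir\langle P_ru,v\rangle,\qquad
\fh[x_ru]-\Re\fh[u,x_r^2u]=\|u\|^2.
\]
For $u=u_i$ and $v=u_j$, these become
\[
(\lambda_j-\lambda_i)\langle x_ru_i,u_j\rangle=-2\ir\langle P_ru_i,u_j\rangle,\qquad
\sum_j(\lambda_j-\lambda_i)|\langle x_ru_i,u_j\rangle|^2=1,
\]
which proves the formula for $w_{ij}$ and the first relation in \eqref{eq:sums}. The second is Parseval's identity for $P_1u_i$ and $P_2u_i$. Finally, by the middle identity in \eqref{eq:basic}, the vector fields
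\[
X_j=\lambda_j^{-1/2}(P_1u_j,\,P_2u_j),\qquad Y_j=\lambda_j^{-1/2}(P_2u_j,\,-P_1u_j),\qquad j\geq1,
\]
together form an orthonormal system in $L^2(\Om;\C^2)$. The third relation is Bessel's inequality for this system and the unit vector $(u_i,0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sums},
\[
\sum_j(\lambda_i+\lambda_j)c_{ij}=\sum_j(2\lambda_ic_{ij}+w_{ij})=2\lambda_i,\qquad
\sum_j\Bigl(\frac1{\lambda_i}+\frac1{\lambda_j}\Bigr)c_{ij}=\frac1{\lambda_i}\sum_j\Bigl(2c_{ij}-\frac{w_{ij}}{\lambda_j}\Bigr)\geq0.
\]
Add up these relations, and the first one in \eqref{eq:sums}, over $i\leq k$. The terms with $j\leq k$ cancel by antisymmetry, so
\begin{equation}\label{eq:cut}
\sum_{i\leq k<j}c_{ij}=\frac k2,\qquad\sum_{i\leq k<j}(\lambda_i+\lambda_j)c_{ij}=2km_k,
\end{equation}
and the numbers
\[
F_k=\sum_{i\leq k<j}\Bigl(\frac1{\lambda_i}+\frac1{\lambda_j}\Bigr)c_{ij}
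\]
satisfy $0\leq F_1\leq F_2\leq\cdots$. From now on all series have nonnegative terms, and may be rearranged freely.

To bound $F_k$ from above, let $s>0$ and $\tau_i=(\lambda_i+s)^{-1}$. Then $\tau_i\downarrow0$ and $(\tau_i-\tau_j)c_{ij}=\tau_i\tau_jw_{ij}$. Using in turn the monotonicity of $(F_n)$, its definition, the inequality $2\tau_i\tau_j\leq\tau_i^2+\tau_j^2$, and \eqref{eq:sums}, we find
\begin{align*}
\tau_kF_k\leq\sum_{n\geq1}(\tau_n-\tau_{n+1})F_n
&=\sum_{i<j}\Bigl(\frac1{\lambda_i}+\frac1{\lambda_j}\Bigr)(\tau_i-\tau_j)c_{ij}
=\sum_{i<j}\Bigl(\frac1{\lambda_i}+\frac1{\lambda_j}\Bigr)w_{ij}\tau_i\tau_j\\
&\leq\frac12\sum_i\tau_i^2\sum_j\Bigl(\frac{w_{ij}}{\lambda_i}+\frac{w_{ij}}{\lambda_j}\Bigr)
\leq\sum_i\tau_i^2.
\end{align*}
Hence $F_k\leq(1+\lambda_k/s)|\Om|/(4\pi)$ by Lemma~\ref{lem:trace}. As $s$ is arbitrary, $F_k\leq|\Om|/(4\pi)$.

To bound $F_k$ from below, note that $(\lambda_k-\lambda_i)(\lambda_j-\lambda_k)\geq0$ for $i\leq k<j$. Equivalently,
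\[
\frac1{\lambda_i}+\frac1{\lambda_j}\geq\varphi(\lambda_i+\lambda_j),\qquad\text{where}\quad
\varphi(\sigma)=\frac{\sigma}{\lambda_k(\sigma-\lambda_k)}=\frac1{\lambda_k}+\frac1{\sigma-\lambda_k}
\]
is convex on $(\lambda_k,\infty)$. By \eqref{eq:cut}, the weights $2c_{ij}/k$, $i\leq k<j$, have total mass one, and the corresponding mean of the numbers $\lambda_i+\lambda_j>\lambda_k$ is $4m_k$. Therefore $4m_k>\lambda_k$, and Jensen's inequality gives
\[
\frac{2km_k}{\lambda_k(4m_k-\lambda_k)}=\frac k2\,\varphi(4m_k)\leq F_k\leq\frac{|\Om|}{4\pi}.
\]
This is \eqref{eq:main}.
\end{proof}

\begin{remark}
The last paragraph works equally well with any $\Lambda\in[\lambda_k,\lambda_{k+1}]$ in place of $\lambda_k$. This gives the refinement $\Lambda(4m_k-\Lambda)\geq8\pi km_k/|\Om|$, which is used in \cite{LPS} for Riesz means of order less than one. The partial trace considered in that paper equals $4F_k$.
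\end{remark}

\section{Extension to non-vanishing fields}\label{sec:field}

The condition $\curl\cA=0$ was used only to justify Bessel's inequality, and it can be relaxed. Let $\cA$ be any real $C^1$ potential on $U$, and let $V$ be a continuous function on $U$ with $V\geq|\curl\cA|$. In this section, $\lambda_i$, $u_i$ and $m_k$ refer to the operator $H_\cA+V$, defined by closing the form $\fh_V[u]=\fh[u]+\int_\Om V|u|^2\,\dr x$ on $C_c^\infty(U)$.

\begin{theorem}\label{thm:field}
Let $\sigma_k=4m_k-\frac2k\sum_{i\leq k}\int_\Om V|u_i|^2\,\dr x$. Then $\sigma_k>\lambda_k$ and
\[
2k\Bigl(\frac1{\lambda_k}+\frac1{\sigma_k-\lambda_k}\Bigr)\leq\frac{|\Om|}{\pi},\qquad k\geq1.
\]
\end{theorem}

For the constant $V=\|\curl\cA\|_\infty$, this is the bounded-field inequality of \cite[Theorem~6]{LPS}. Since $\sigma_k\leq4m_k$, the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold for $H_\cA+|\curl\cA|$, whether or not the field is bounded.

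\begin{proof}
Lemma~\ref{lem:trace} holds for $H_\cA$ with any $C^1$ potential, and hence for $H_\cA+V$ by the min--max principle. In the proof of Lemma~\ref{lem:sums}, the first display is unchanged when $\fh$ is replaced by $\fh_V$, and Parseval's identity now gives $\sum_jw_{ij}=\lambda_i-\int_\Om V|u_i|^2\,\dr x\leq\lambda_i$. Since $[P_1,P_2]=\ir\curl\cA$, we also have
\[
\|P_1u+P_2v\|^2+\|P_2u-P_1v\|^2\leq\fh[u]+\fh[v]+2\int_\Om V|u||v|\,\dr x\leq\fh_V[u]+\fh_V[v],
\]
first on $C_c^\infty(U)$ and then on the form domain. Taking finite sums $u=\sum_j\alpha_j\lambda_j^{-1/2}u_j$ and $v=\sum_j\beta_j\lambda_j^{-1/2}u_j$, we obtain
\[
\Bigl\|\sum_j(\alpha_jX_j+\beta_jY_j)\Bigr\|^2\leq\sum_j\bigl(|\alpha_j|^2+|\beta_j|^2\bigr).
\]
By duality, the system $(X_j,Y_j)$ still satisfies Bessel's inequality, so $\sum_jw_{ij}/\lambda_j\leq1$. The proof of Theorem~\ref{thm:main} now applies, with $\sigma_k$ replacing $4m_k$ as the mean of $\lambda_i+\lambda_j$.
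\end{proof}

\subsection*{AI usage statement}

This note, including its proofs, was written by an AI system.

\end{document}
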